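# Generalized orbifold Euler characteristics of symmetric products: arbitrary isotropy and the range of Macdonald type formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamanoi computed the generating functions of the two $\Gamma$-extended Euler characteristics of the symmetric products of $M/G$ for a finite group $G$. We extend both his exponential formula and his infinite product formula to all semialgebraic, or o-minimally definable, actions of linear groups and all finitely generated $\Gamma$. No condition is imposed on the isotropy groups. We then determine exactly when these formulae collapse. A Macdonald type formula with one exponent exists if and only if the largest residually finite quotient of $\Gamma$ is free abelian. A formula with finitely many exponents exists if and only if this quotient is virtually abelian. For the Klein bottle group we give a closed formula, which needs exactly three exponents for finite groups and exactly four for compact Lie groups.

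**AMS Classification** 55N91; 57S15, 20E18, 20E22, 03C64, 05A15

**Keywords** Generating function, Macdonald type formula, orbifold Euler characteristic, profinite completion, symmetric product, wreath product

## 1 Introduction and summary of results

Let a group $G$ act on a space $M$, and let $\Gamma$ be a second group. The $\Gamma$-sectors of $(M;G)$ are described by

$$
L_\Gamma(M;G)=\{(\rho,x)\in\operatorname{Hom}(\Gamma,G)\times M\mid \rho(\Gamma)\text{ fixes }x\},\qquad S_\Gamma(M;G)=L_\Gamma(M;G)/G, \tag{1-1}
$$

where $g(\rho,x)=(g\rho g^{-1},gx)$. For finite $G$, Tamanoi [17] studied the invariants $\chi_\Gamma=\chi(S_\Gamma)$ and $\chi^{\rm orb}_\Gamma=\chi(L_\Gamma)/|G|$. The wreath product $G_n=G\wr\mathfrak S_n$ acts on $M^n$, and his main result [17, Theorem C] computes

$$
\zeta_\Gamma(M;G)=\sum_{n\ge0}q^n\chi_\Gamma(M^n;G_n),\qquad
\zeta^{\rm orb}_\Gamma(M;G)=\sum_{n\ge0}q^n\chi^{\rm orb}_\Gamma(M^n;G_n) \tag{1-2}
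$$

in terms of the subgroups of finite index in $\Gamma$.

We address two questions about this theorem. The first is whether any finiteness of $G$, or of its isotropy groups, is needed. The second is when the infinitely many invariants in the answer can be replaced by one, or by finitely many.

Fix an o-minimal expansion of the real field. The reader may take "definable" to mean "semialgebraic". A *pair* $(M;G)$ consists of a definable subgroup $G\subset GL_N(\mathbb R)$ acting definably on a definable set $M$. Examples are smooth actions of compact Lie groups on closed manifolds [10], and algebraic actions of real or complex linear algebraic groups on quasi-projective varieties. Orbit sets of definable actions have an additive Euler characteristic $\chi$, even if the action is not proper.

Throughout, $\Gamma$ has finitely many subgroups of each finite index. Without this, the coefficients of (1-2) need not be finite even for a point and the trivial group. We consider only *admissible* pairs: all pairs if $\Gamma$ is finitely generated, and pairs with $G$ finite otherwise. Put

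$$
\chi_\Gamma(M;G)=\chi(S_\Gamma),\qquad
\chi^{\rm orb}_\Gamma(M;G)=\int_{S_\Gamma}\frac{t^{\dim G_y}}{|\pi_0G_y|}\,d\chi\ \in\mathbb Q[t], \tag{1-3}
$$

where $G_y$ is the isotropy group of $y\in L_\Gamma$. For finite $G$ these are Tamanoi's invariants. For compact $G$ and finitely presented $\Gamma$, the first is the $\Gamma$-Euler characteristic of Farsi and Seaton [5].

An automorphism $\alpha$ of a group $H$ acts on $S_H(M;G)$, and we let $\chi_{H,\alpha}(M;G)$ be the Euler characteristic of its fixed point set. Inner automorphisms act trivially. So for $H\subset\Gamma$, conjugation gives an invariant $\chi_{H,u}$ for each $u\in W_H=N_\Gamma(H)/H$. Our answer to the first question is as follows [Theorem 4-3].

**Theorem A** (Generating functions for arbitrary isotropy). *For every admissible pair,*

$$
\zeta^{\rm orb}_\Gamma(M;G)=\exp\Bigl[\sum_H\frac{q^{|\Gamma/H|}}{|\Gamma/H|}\,\chi^{\rm orb}_H(M;G)\Bigr], \tag{1-4}
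$$

$$
\zeta_\Gamma(M;G)=\prod_{[H]}\bigl(1-q^{|\Gamma/H|}\bigr)^{-\chi_{[\Gamma/H]}(M;G)},
\qquad \chi_{[\Gamma/H]}=\frac1{|W_H|}\sum_{u\in W_H}\chi_{H,u}. \tag{1-5}
$$

*Here $H$ ranges over the subgroups of finite index in $\Gamma$, and $[H]$ over their conjugacy classes.*

Several cases were known. For finite $G$ this is the theorem of [17]. Farsi and Seaton [4] proved both formulae for finitely generated $\Gamma$ and locally free effective actions of compact connected Lie groups on closed manifolds. Gusein-Zade, Luengo and Melle-Hernández [7] allowed compact Lie groups with arbitrary isotropy, and proved (1-5) for $\Gamma=\mathbb Z^d$ by induction on $d$.

We deduce Theorem A from a single formula for any multiplicative weight on isotropy groups [Theorem 4-2]. For compact $G$, that formula also computes the universal Euler characteristic [8], [3] of the sectors. The case of finite $G$ and $\Gamma=\mathbb Z$ is in [9]. The proof combines Tamanoi's decomposition of equivariant principal bundles with Euler integration, which was first used for this problem in [7].

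For the second question, let $\zeta$ be either series in (1-2), and let $\mathcal C$ be a class of admissible pairs. The *length* of $\zeta$ on $\mathcal C$ is the least $k$ for which there is a formula

$$
\zeta(M;G)=F_1(q)^{e_1(M;G)}\cdots F_k(q)^{e_k(M;G)},\qquad (M;G)\in\mathcal C. \tag{1-6}
$$

The series $F_i\in1+q\mathbb C[[q]]$ must be independent of the pair, while the exponents $e_i:\mathcal C\to\mathbb C[t]$ are arbitrary functions. If no such formula exists, the length is infinite.

Formulae of length one are said to be of Macdonald type, after [11]. They hold for $\mathbb Z^d$ and for the $p$-adic groups $\mathbb Z_p^d$ [16], and Gusein-Zade [6] showed that they fail for some other groups. The Klein bottle formula [17, Theorem B] has two factors. We obtain a complete classification in terms of the profinite completion $\widehat\Gamma$ [Theorem 6-2].

**Theorem B** (Range of Macdonald type formulae). *Let $\mathcal C$ be any class of admissible pairs containing $(\mathrm{pt};A)$ for every finite abelian group $A$. Let $\zeta$ be either $\zeta_\Gamma$ or $\zeta_\Gamma^{\rm orb}$.*

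1. *The length of $\zeta$ on $\mathcal C$ is one if and only if $\widehat\Gamma$ is torsion-free abelian, that is, $\widehat\Gamma\cong\prod_p\mathbb Z_p^{d_p}$.*
2. *The length is finite if and only if $\widehat\Gamma$ has an open torsion-free abelian subgroup.*
3. *The untwisted formula $\zeta_\Gamma=\prod_{[H]}(1-q^{|\Gamma/H|})^{-\chi_H}$ holds on $\mathcal C$ if and only if $\widehat\Gamma$ is abelian.*

If $\Gamma$ is finitely generated, the three conditions say that its image $\overline\Gamma$ in $\widehat\Gamma$ is, respectively, free abelian, virtually abelian, and abelian. Necessity in (1) and (2) rests on the following fact [Theorem 5-1].

**Theorem C.** *Let $P$ be a profinite group with finitely many open subgroups of each index. If the abelianizations of its open subgroups have finitely many isomorphism types, then $P$ has an open torsion-free abelian subgroup. If they have only one type, then $P$ is torsion-free abelian.*

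Reid [14, Proposition 2.8] reached the last conclusion from the hypothesis that $P$ has arbitrarily small open normal subgroups isomorphic to itself.

By Theorem B, finiteness of the length does not depend on $\mathcal C$. Its value does. Let $\Lambda=\langle a,b\mid bab^{-1}=a^{-1}\rangle$ be the Klein bottle group, with the automorphism $\tau(a)=a$, $\tau(b)=ab$. On $\mathbb Z^2$ let $\epsilon(i,j)=(-i,j)$ and $\omega(i,j)=(j,i)$. Write $d(r)$ and $\sigma(r)$ for the number and the sum of the divisors of $r$, and put

$$
\Delta(q)=\prod_{r\ge1}(1-q^r)^{-d(r)},\qquad \Sigma(q)=\prod_{r\ge1}(1-q^r)^{-\sigma(r)}.
$$

**Theorem D** (Klein bottle group). *For every pair,*

$$
\zeta_\Lambda=\Delta(q)^{E_1}\Delta(q^2)^{E_2}\Delta(q^4)^{E_3}\Sigma(q^2)^{E_4}, \tag{1-7}
$$

*where*

$$
E_1=\chi_\Lambda,\quad E_2=\chi_{\Lambda,\tau}-\chi_\Lambda+\tfrac12\chi_{\mathbb Z^2,\epsilon},\quad
E_3=\tfrac12\chi_{\mathbb Z^2,\omega}-\chi_{\Lambda,\tau},\quad E_4=\tfrac12\chi_{\mathbb Z^2}.
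$$

*The length of $\zeta_\Lambda$ is three on pairs with $G$ finite. It is four on pairs with $G$ compact, and on all pairs.*

For finite $G$, formula (1-5) is formula (1-4) for the group $\Gamma\times\mathbb Z$. Theorem D implies that no definition of $\chi^{\rm orb}$ can preserve this for compact Lie groups [Corollary 7-1].

Section 2 sets up the invariants. Section 3 describes the sectors of a wreath product, and section 4 derives the generating functions. Section 5 contains the group theory, which is used in section 6 to prove Theorem B. Theorem D is proved in section 7.

## 2 Orbifold invariants of definable group actions

A function on a definable set $Y$ is *constructible* if it has finitely many values and its level sets are definable. Its Euler integral [18] is $\int_Ya\,d\chi=\sum_c c\,\chi(a^{-1}(c))$. We use four standard facts [2, Chapters 4, 6 and 9].

- **(O1)** The Euler characteristic is additive, multiplicative, and invariant under definable bijections, continuous or not. On compact sets it is the usual one.
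- **(O2)** (Fubini) If $f:Y\to B$ is definable and $a$ is constructible on $Y$, then $b\mapsto\int_{f^{-1}(b)}a\,d\chi$ is constructible, with integral $\int_Ya\,d\chi$.
- **(O3)** A definable equivalence relation has a definable set of representatives. Its quotient is thus a definable set, well defined up to definable bijection.
- **(O4)** In a definable family of sets, the dimension and the number of connected components are constructible functions of the parameter.

Definable subgroups of $GL_N(\mathbb R)$ are closed, so they are Lie groups with finitely many components. We regard $G_n$ as a group of block monomial matrices. Then $(M^n;G_n)$ is admissible whenever $(M;G)$ is.

For an admissible pair and $H$ of finite index in $\Gamma$, the set $L_H(M;G)$ is definable. Indeed, if $\Gamma$ is finitely generated, so is $H$. Evaluation on $k$ generators identifies $\operatorname{Hom}(H,G)$ with the subset of $G^k$ cut out by the relations, and finitely many relations suffice by the Hilbert basis theorem. In the other case $\operatorname{Hom}(H,G)$ is finite. In both cases each map $\rho\mapsto\rho(h)$ is definable.

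An automorphism $\alpha$ of $H$ therefore acts definably on $S_H$, by $\alpha[\rho,x]=[\rho\circ\alpha^{-1},x]$. Conjugation by $h\in H$ acts trivially, because $\rho(h)$ fixes $x$.

A *weight* for $G$ assigns to each definable subgroup $A$ of each $G_n$ an element $w(A)$ of a commutative ring $R$. We require that $w(A)$ depend only on the isomorphism type of the Lie group $A$, that $w(1)=1$ and $w(A\times B)=w(A)w(B)$, and that $w$ be constructible in definable families. Put

$$
\chi^w(M;G)=\int_{M/G}w(G_x)\,d\chi,\qquad \chi^w_\Gamma(M;G)=\chi^w\bigl(L_\Gamma(M;G);G\bigr). \tag{2-1}
$$

By (O4), both $w=1$ and $w^{\rm orb}(A)=t^{\dim A}/|\pi_0A|$ are weights. They give the invariants (1-3).

For compact $G$ there is a universal weight, sending $A$ to its class in the monoid ring of isomorphism types of compact Lie groups. To see that it is constructible, recall that a compact Lie group has only countably many conjugacy classes of closed subgroups [13, §1.7]. The conjugacy classes in a definable family therefore form a countable definable set, by (O3), and such a set is finite.

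**Proposition 2-1.** (1) *We have*

$$
\chi^w_\Gamma(M;G)=\int_{\operatorname{Hom}(\Gamma,G)/G}\chi^w\bigl(M^{\rho(\Gamma)};C_G(\rho)\bigr)\,d\chi=\int_{M/G}\chi^w_\Gamma(\mathrm{pt};G_x)\,d\chi. \tag{2-2}
$$

(2) *The invariants $\chi_H^{\rm orb}$ and $\chi_{H,\alpha}$ are multiplicative for products $(M_1\times M_2;G_1\times G_2)$.*

(3) *If $G$ is finite, then $\chi^{\rm orb}_H=\chi(L_H)/|G|$ and $\chi_{H,\alpha}=\chi^{\rm orb}_{H\rtimes_\alpha\mathbb Z}$. In particular $\chi_\Gamma=\chi^{\rm orb}_{\Gamma\times\mathbb Z}$.*

**Proof.** For (1), apply (O2) to the two projections of $S_\Gamma$. Their fibres are $M^{\rho(\Gamma)}/C_G(\rho)$ and $\operatorname{Hom}(\Gamma,G_x)/G_x$. In either description the isotropy group of $(\rho,x)$ is $C_G(\rho)\cap G_x$.

For (2), note that $L_H$ takes products of pairs to products, compatibly with all the actions.

For (3), the orbit of $y$ has $|G|/|G_y|$ points, so (O2) gives the first identity. A point of $L_{H\rtimes_\alpha\mathbb Z}$ is a point $y=(\rho,x)$ of $L_H$ together with an element $g$ such that $gy=(\rho\circ\alpha,x)$. Such $g$ exist exactly when $\alpha$ fixes $[y]$, and then there are $|G_y|$ of them. So $L_{H\rtimes_\alpha\mathbb Z}$ maps onto $S_H^\alpha$ with $|G|$ points in every fibre, and (O2) applies again. ∎

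The first integral in (2-2) is the definition used in [17], and the second is the one used in [5].

## 3 Sectors of wreath products and their isotropy groups

The bundle description below is that of [17, §§3–5], except that we treat the homomorphism and the fixed point as a single object. We give the proofs because we need the resulting bijections to be definable.

A *decorated bundle* of degree $n$ is a right principal $G$-bundle $P$ over a set of $n$ elements, with a commuting left $\Gamma$-action and a map $f:P\to M$ satisfying $f(\gamma pg)=g^{-1}f(p)$. It is *irreducible* if $\Gamma$ is transitive on the base.

The automorphism group of the trivial $G$-bundle $\{1,\dots,n\}\times G$ is $G_n$. The $G$-maps from this bundle to $M$ are identified with $M^n$ by evaluation at the points $(i,1)$, and this identification is $G_n$-equivariant. A decorated structure on the trivial bundle is thus a point of $L_\Gamma(M^n;G_n)$. Hence $S_\Gamma(M^n;G_n)$ is the set of isomorphism classes of decorated bundles of degree $n$, and the isotropy groups are their automorphism groups.

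For $H$ of index $r$, let $S_{[\Gamma/H]}\subset S_\Gamma(M^r;G_r)$ consist of the bundles whose base is isomorphic to $\Gamma/H$. This subset is definable, since it is specified by the image in the finite set $\operatorname{Hom}(\Gamma,\mathfrak S_r)/\mathfrak S_r$. Choose representatives definably, and let $A_s\subset G_r$ be the automorphism group of the representative of $s\in S_{[\Gamma/H]}$. We write $SP^m(Y)=Y^m/\mathfrak S_m$.

**Theorem 3-1.** *Disjoint union of bundles gives a definable bijection*

$$
\coprod_{\sum m_H|\Gamma/H|=n}\ \prod_{[H]}SP^{m_H}\bigl(S_{[\Gamma/H]}\bigr)\longrightarrow S_\Gamma(M^n;G_n). \tag{3-1}
$$

*The point in which each irreducible class $s$ occurs $m_s$ times has isotropy group $\prod_sA_s\wr\mathfrak S_{m_s}$.*

**Proof.** The $\Gamma$-orbits in the base split a decorated bundle canonically into irreducible ones. An isomorphism of decorated bundles consists of a matching of their components and an isomorphism between each matched pair. This gives both the bijection and the isotropy groups. On representatives, the map forms the block sum of the homomorphisms and concatenates the fixed points, so it is definable. ∎

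**Theorem 3-2.** *There is a definable bijection $S_H/W_H\to S_{[\Gamma/H]}$. If $s$ is the image of $y\in L_H$, then $A_s$ has a closed subgroup isomorphic to $G_y$, whose index is the order of the stabilizer of $[y]\in S_H$ in $W_H$.*

**Proof.** For $y=(\rho,x)$, let $P_y=\Gamma\times_\rho G$, where $[\gamma h,g]=[\gamma,\rho(h)g]$, and let $f[\gamma,g]=g^{-1}x$. Trivialize $P_y$ by coset representatives $\gamma_1,\dots,\gamma_r$. If $\gamma\gamma_i=\gamma_jh$, then $\gamma$ sends $(i,g)$ to $(j,\rho(h)g)$, and $f$ corresponds to $(x,\dots,x)$. So $y\mapsto P_y$ is a definable map into $L_\Gamma(M^r;G_r)$.

Now let $(P,f)$ have base isomorphic to $\Gamma/H$. Call $p\in P$ a *marking* if its image in the base has stabilizer $H$. A marking determines $y(p)=(\rho_p,f(p))\in L_H$, where $hp=p\rho_p(h)$. The map $[\gamma,g]\mapsto\gamma pg$ is an isomorphism $P_{y(p)}\to P$. It follows that two marked bundles are isomorphic if and only if they have the same $y(p)$. The isomorphism is then unique, because $\Gamma\times G$ is transitive on $P$.

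If $y(p)=(\rho,x)$, the other markings are the points $upg$ with $u\in N_\Gamma(H)$ and $g\in G$. Writing $c_u(h)=uhu^{-1}$, we have

$$
y(upg)=g^{-1}\cdot(\rho\circ c_u^{-1},\,x). \tag{3-2}
$$

This proves the bijection.

Automorphisms of $P_y$ correspond to markings $p'$ with $y(p')=y$. Those which act trivially on the base are the maps $[\gamma,k]\mapsto[\gamma,gk]$ with $g\in G_y$, and they form the diagonal copy of $G_y$ in $G^r$. By (3-2), the fibre over $uH$ contains a marking $p'$ with $y(p')=y$ exactly when $u$ fixes $[y]$. This gives the index. ∎

## 4 Generating functions: exponential and infinite product formulae

Let $Y$ be definable, and let $a_y(q)=1+\sum_{m\ge1}a_m(y)q^m$, where each $a_m:Y\to R$ is constructible. Modulo any power of $q$, the series $a_y$ takes finitely many values $a^{(i)}$, on definable sets $Y_i$. We define $\prod_{y\in Y}a_y(q)^{d\chi}$ to be $\prod_i(a^{(i)})^{\chi(Y_i)}$ modulo that power. These truncations are compatible by additivity.

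The next lemma is a weighted form of Macdonald's formula; compare the proof of Theorem 1 in [7].

**Lemma 4-1.** *For $\xi=\sum_ym_y\,y\in SP^n(Y)$, put $a(\xi)=\prod_ya_{m_y}(y)$, with $a_0=1$. Then*

$$
\sum_{n\ge0}q^n\int_{SP^n(Y)}a\,d\chi=\prod_{y\in Y}a_y(q)^{d\chi}. \tag{4-1}
$$

**Proof.** Work modulo a power of $q$. Both sides turn finite definable partitions of $Y$ into products, so we may assume that the $a_m$ are constant. Let $e=\chi(Y)$. By (O2), the set of ordered $k$-tuples of distinct points of $Y$ has Euler characteristic $e(e-1)\cdots(e-k+1)$.

The points $\xi$ with exactly $k_m$ points of multiplicity $m$ form the quotient of this set, for $k=\sum k_m$, by a free action of $\prod\mathfrak S_{k_m}$. The left side is therefore

$$
\sum_{k_1,k_2,\dots}\frac{e(e-1)\cdots(e-k+1)}{\prod_mk_m!}\prod_m(a_mq^m)^{k_m}.
$$

This is the multinomial expansion of $(1+\sum a_mq^m)^e$. ∎

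**Theorem 4-2.** *For every admissible pair and every weight $w$,*

$$
\sum_{n\ge0}q^n\chi^w_\Gamma(M^n;G_n)=\prod_{[H]}\ \prod_{s\in S_{[\Gamma/H]}}\Bigl(\sum_{m\ge0}w(A_s\wr\mathfrak S_m)\,q^{m|\Gamma/H|}\Bigr)^{d\chi}. \tag{4-2}
$$

**Proof.** The groups $A_s\wr\mathfrak S_m\subset G_{m|\Gamma/H|}$ form a definable family, so $a_m(s)=w(A_s\wr\mathfrak S_m)$ is constructible. By Theorem 3-1 and the multiplicativity of $w$ and $\chi$, the left side equals

$$
\prod_{[H]}\ \sum_{m\ge0}q^{m|\Gamma/H|}\int_{SP^m(S_{[\Gamma/H]})}a\,d\chi.
$$

Only finitely many $[H]$ contribute to each coefficient. Apply Lemma 4-1 to each factor. ∎

**Theorem 4-3.** *Formulae* (1-4) *and* (1-5) *hold for every admissible pair.*

**Proof.** First take $w=1$. By Theorem 3-2, the factor of $[H]$ in (4-2) is $(1-q^{|\Gamma/H|})^{-\chi(S_H/W_H)}$. The set $\{(u,z)\in W_H\times S_H\mid uz=z\}$ has exactly $|W_H|$ points over each point of $S_H/W_H$. So (O2) gives

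$$
|W_H|\,\chi(S_H/W_H)=\sum_{u\in W_H}\chi_{H,u}(M;G),
$$

which proves (1-5).

Now take $w=w^{\rm orb}$. Since $w(A\wr\mathfrak S_m)=w(A)^m/m!$, the factor of $[H]$ is

$$
\exp\Bigl[q^{|\Gamma/H|}\int_{S_{[\Gamma/H]}}w(A_s)\,d\chi\Bigr].
$$

Suppose the points of $S_H$ over $s$ have stabilizers of order $k$ in $W_H$. There are $|W_H|/k$ such points. Each has weight $k\,w(A_s)$ by Theorem 3-2, because a closed subgroup of finite index contains the identity component. Hence

$$
\chi^{\rm orb}_H(M;G)=|W_H|\int_{S_{[\Gamma/H]}}w(A_s)\,d\chi.
$$

As $H$ has $|\Gamma/H|/|W_H|$ conjugates, we obtain (1-4). ∎

**Remark.** The formulae also cover the orbit space definable groupoids of [5], which include all compact orbifolds, effective or not. The orbit space of such a groupoid has a finite definable partition into sets $Y_i$ with constant compact isotropy group $K_i$. Put $G=\prod K_i$ and $M=\coprod Y_i\times G/K_i$. This pair has the same orbit set and isotropy groups as the groupoid, and the same is then true of their symmetric powers. All the invariants above are integrals over the orbit set of functions of the isotropy group, as in (2-2), so they agree.

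## 5 Subgroups of finite index and their abelianizations

Call a profinite group *small* if it has finitely many open subgroups of each index. Open subgroups of small groups are small. For small $U$, the abelianization $U^{\rm ab}=U/\overline{[U,U]}$ is a product over all primes of finitely generated $\mathbb Z_p$-modules

$$
U_p^{\rm ab}\cong\mathbb Z_p^{b_p(U)}\oplus T_p(U),\qquad T_p(U)\text{ finite}.
$$

**Theorem 5-1.** *Let $P$ be a small profinite group. If the groups $U^{\rm ab}$, for $U$ open in $P$, have finitely many isomorphism types, then some open subgroup is torsion-free abelian. If there is only one type, then $P$ is torsion-free abelian.*

**Proof.** For open subgroups $V\subset U$, the map $V^{\rm ab}\to U^{\rm ab}$ has finite cokernel, so $b_p(V)\ge b_p(U)$. Call $U$ *stable* if equality holds for all open $V\subset U$ and all $p$. The intersection of finitely many open subgroups representing all the types is stable. So is every open subgroup of a stable subgroup.

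Fix a stable $U$, and let $D=\overline{[U,U]}$.

*Step 1. Let $N$ be open and normal in $U$, let $B$ be an abelian $p$-subgroup of $DN/N$, and let $V\subset U$ be its preimage. Then $|B|\le|T_p(V)|$.*

The kernel $K$ of $V^{\rm ab}\to U^{\rm ab}$ is the image of $V\cap D$. On $p$-components this map has finite cokernel and the ranks agree, so the $p$-component of $K$ lies in $T_p(V)$. Since $N\subset V\subset DN$, we have $V=(V\cap D)N$. Hence the surjection $V^{\rm ab}\to B$ maps $K$, and so its $p$-component, onto $B$.

In particular, suppose that every open subgroup of $U$ has torsion-free abelianization. Then every $DN/N$ is trivial, so $D=1$ and $U$ is torsion-free abelian.

*Step 2. For each prime $p$ there is an open subgroup $U(p)\subset U$ such that $T_p(V)=0$ for all open $V\subset U(p)$.*

There are finitely many types, so Step 1 bounds the orders of the abelian $p$-subgroups of all the groups $DN/N$ by one constant $c$. In a finite $p$-group, a maximal abelian normal subgroup is its own centralizer. The Sylow $p$-subgroups of $DN/N$ therefore have order at most $c\cdot c!$.

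Choose $N$ for which this order is largest. For every open normal subgroup $N'$ of $U$ contained in $N$, the group $(D\cap N)/(D\cap N')$ has order prime to $p$. So $D\cap N$ is a pro-$p'$ group.

Choose an open subgroup $X\subset U^{\rm ab}$ meeting the finite group $T_p(U)$ trivially, and let $U(p)$ be the intersection of $N$ with the preimage of $X$. For open $V\subset U(p)$, the kernel of $V^{\rm ab}\to U^{\rm ab}$ is an image of $V\cap D$, so it is pro-$p'$. Thus $V_p^{\rm ab}$ embeds in the $p$-component of $X$, which is torsion-free.

*Step 3.* For each of the finitely many types with torsion, choose a prime $p$ at which it has torsion. Let $U'$ be the intersection of $U$ with the corresponding groups $U(p)$. Every open subgroup of $U'$ has torsion-free abelianization. By Step 1, applied to the stable group $U'$, this group is torsion-free abelian.

If there is only one type, it is the type of $U'$, so it is torsion-free. Also $P$ is then stable, and Step 1 applies to $P$ itself. ∎

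For the converse direction we need a finiteness statement. Call $(H,\alpha)$ and $(H',\alpha')$ *equivalent* if some isomorphism $H\to H'$ carries $\alpha$ to $\alpha'$ modulo inner automorphisms. Equivalent pairs define the same invariant $\chi_{H,\alpha}$.

We use two facts about a finite group $F$. By the Jordan–Zassenhaus theorem, there are finitely many isomorphism types of $\mathbb ZF$-lattices of a given rank, and likewise of $\mathbb Z_pF$-lattices [1, §24]. If $p\nmid|F|$, a $\mathbb Z_pF$-lattice is determined by its extension of scalars to $\mathbb Q_p$ [15, §§15.5, 16.1].

**Proposition 5-2.** *Let $E$ be a finitely generated group with a torsion-free abelian subgroup of finite index. Then the pairs $(H,c_u)$, with $H$ of finite index and $u\in N_E(H)$, fall into finitely many equivalence classes. The same holds for the open subgroups of a small profinite group $E$ with an open torsion-free abelian subgroup.*

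**Proof.** Let $J$ be the normal core of the given subgroup, and let $F=E/J$. There are finitely many possibilities for the images $F_H$ and $\bar u$ of $H$ and $u$ in $F$. Fix them, and let $F'=\langle F_H,\bar u\rangle$.

The group $H\cap J$ is an $F'$-submodule of finite index in $J$, and it has finitely many possible isomorphism types. In the discrete case this is the Jordan–Zassenhaus theorem. In the profinite case, its $p$-component is isomorphic to that of $J$ when $p\nmid|F|$, and has finitely many possible types at each remaining prime. Fix the module type $J_0$.

The group $H$ is an extension of $F_H$ by $J_0$. For $i>0$ the group $H^i(F_H;J_0)$ is finite, being killed by $|F|$ and finitely generated over $\mathbb Z$, or over $\prod_{p\mid|F|}\mathbb Z_p$. Taking $i=2$, we may fix the extension.

The maps induced by $c_u$ on $J_0$ and on $F_H$ are prescribed by $\bar u$. Two automorphisms of the extension inducing these maps differ by an element of $Z^1(F_H;J_0)$, and coboundaries give inner automorphisms. Since $H^1(F_H;J_0)$ is finite, finitely many classes remain. ∎

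## 6 Generating functions: finite product formulae

The length of a generating function is the rank of a matrix. Write $\log\zeta=\sum_{r\ge1}f_rq^r$, where the $f_r$ are functions on $\mathcal C$.

**Lemma 6-1.** (1) *The length of $\zeta$ on $\mathcal C$ is the dimension of the $\mathbb C$-span of the $f_r$.*

(2) *Suppose $\mathcal C$ is closed under products and contains $(\mathrm{pt};1)$. Using Theorem A, write $f_r=\sum_\psi c_{r,\psi}\psi$, where $\psi$ ranges over the distinct functions on $\mathcal C$ among the $\chi_H^{\rm orb}$, or among the $\chi_{H,u}$. Then the length is the rank of the matrix $(c_{r,\psi})$.*

**Proof.** Taking logarithms in (1-6) shows that each $f_r$ is a linear combination of the $e_i$. Conversely, if $e_1,\dots,e_k$ is a basis of the span and $f_r=\sum_i\lambda_{r,i}e_i$, take $F_i=\exp\sum_r\lambda_{r,i}q^r$. This proves (1).

By Proposition 2-1(2), the $\psi$ are distinct homomorphisms from a monoid to the multiplicative monoid of the field $\mathbb C(t)$. They are linearly independent by Dedekind's lemma, which gives (2). ∎

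**Theorem 6-2.** *The three equivalences of Theorem B hold.*

**Proof.** *Sufficiency.* Suppose first that $\Gamma$ is finitely generated. Finitely generated linear groups are residually finite [12]. So a homomorphism from a subgroup of finite index to $G$ kills the kernel of $\Gamma\to\overline\Gamma$, and we may compute the right sides of (1-4) and (1-5) with $E=\overline\Gamma$. If $\Gamma$ is not finitely generated, then $G$ is finite. We may then use $E=\widehat\Gamma$, with open subgroups and continuous homomorphisms. In both cases $E$ inherits the hypothesis made on $\widehat\Gamma$.

If $E$ is abelian, every $c_u$ is the identity. So $\chi_{[\Gamma/H]}=\chi_H$, which gives the formula in (3).

If $E$ is also torsion-free, it is $\mathbb Z^d$ or $\prod_p\mathbb Z_p^{d_p}$, and all the subgroups in question are isomorphic to $E$. With $j_r$ the number of subgroups of index $r$, Theorem A becomes

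$$
\zeta_\Gamma=\Bigl[\prod_{r\ge1}(1-q^r)^{-j_r}\Bigr]^{\chi_\Gamma},\qquad
\zeta_\Gamma^{\rm orb}=\Bigl[\exp\sum_{r\ge1}\frac{j_r}rq^r\Bigr]^{\chi^{\rm orb}_\Gamma}. \tag{6-1}
$$

Under the hypothesis of (2), Proposition 5-2 shows that only finitely many functions $\chi_H^{\rm orb}$ and $\chi_{H,u}$ occur in Theorem A. So both lengths are finite.

*Necessity in* (1) *and* (2). Shrinking $\mathcal C$ cannot increase the length. We may therefore assume that $\mathcal C$ consists of the pairs $(\mathrm{pt};A)$ with $A$ finite abelian. On this class,

$$
\chi^{\rm orb}_H(\mathrm{pt};A)=\frac{|\operatorname{Hom}(H,A)|}{|A|}.
$$

The values at the groups $A=\mathbb Z/p^k$ determine every $p$-component of $\widehat H^{\rm ab}$. So for $\zeta^{\rm orb}_\Gamma$, the columns of the matrix in Lemma 6-1(2) correspond to the isomorphism types of the groups $\widehat H^{\rm ab}$. The entry $c_{r,\psi}$ is $1/r$ times the number of subgroups of index $r$ of that type.

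Every row has finite support, and no column is zero. If the rank is finite, all rows are supported in the union of the supports of finitely many of them, so there are finitely many columns. The first row has a single nonzero entry, so if the rank is one there is a single column. Theorem 5-1 now gives both assertions for $\zeta_\Gamma^{\rm orb}$.

On $\mathcal C$ we have $\zeta_\Gamma=\zeta^{\rm orb}_{\Gamma\times\mathbb Z}$, by Proposition 2-1(3). The case just proved gives the required property of $\widehat\Gamma\times\widehat{\mathbb Z}$, and both properties pass to its closed subgroup $\widehat\Gamma$.

*Necessity in* (3). The exponents in an expansion $\prod_r(1-q^r)^{-e_r}$ are unique. Comparing the assumed formula with (1-5) at $(\mathrm{pt};A)$, we get for every $r$

$$
\sum_{[H],\ |\Gamma/H|=r}|\operatorname{Hom}(H,A)/W_H|=\sum_{[H],\ |\Gamma/H|=r}|\operatorname{Hom}(H,A)|.
$$

Each term on the left is at most the corresponding term on the right. Hence $W_H$ acts trivially on $\operatorname{Hom}(H,A)$ for all $H$ and $A$.

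Let $Q$ be a finite quotient of $\Gamma$, let $A\subset Q$ be an abelian subgroup, and let $H$ be its preimage. The projection $H\to A$ is fixed by $W_H$, so $N_Q(A)=C_Q(A)$. By a theorem of Zassenhaus [19], a finite group in which this holds for every abelian subgroup is abelian. Thus every $Q$ is abelian, and so is $\widehat\Gamma$. ∎

**Remark.** Allowing a more general dependence on $\chi_\Gamma$ produces no further groups. Suppose that, for finite $G$, the series $\zeta_\Gamma(M;G)$ is some function of $\chi_\Gamma(M;G)$. Comparing $(\mathrm{pt};A)$ with the trivial group acting on $k=|\operatorname{Hom}(\Gamma,A)|$ points gives $\zeta_\Gamma(\mathrm{pt};A)=\zeta_\Gamma(\mathrm{pt};1)^k$. So $\widehat\Gamma$ is torsion-free abelian by Theorem B(1).

## 7 The Klein bottle group

We now prove Theorem D. By (1-5), we have $\zeta_\Lambda=\prod_r(1-q^r)^{-e_r}$ with

$$
e_r=\frac1r\sum_{|\Lambda/H|=r}\ \sum_{u\in W_H}\chi_{H,u}, \tag{7-1}
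$$

where the outer sum is over subgroups. The subgroups of index $r$ are the groups $H=\langle a^m,a^kb^n\rangle$ with $mn=r$ and $0\le k<m$. We let $d$ and $\sigma$ vanish at non-integers.

### (i) Non-orientable subgroups

Let $n$ be odd, and put $c=a^kb$. Then $c^2=b^2$ is central and $c^n=a^kb^n$. The generators $a^m,c^n$ identify $H$ with $\Lambda$. The normalizer of $H$ consists of the elements $a^ic^j$ with $m\mid2i$. The element $c$ acts on $H$ as $c^n$ does, hence by an inner automorphism.

If $m$ is odd, $W_H$ has $n$ elements, all acting by inner automorphisms. If $m$ is even, there are $n$ further elements. Up to inner automorphisms they act as $a^{m/2}$ does, that is, as $\tau$.

Summing over $k$, the pair $(m,n)$ contributes $\chi_\Lambda$ to $e_r$ if $m$ is odd, and $\chi_\Lambda+\chi_{\Lambda,\tau}$ if $m$ is even. There are $d(r)-d(r/2)$ pairs with $n$ odd, and $m$ is even in $d(r/2)-d(r/4)$ of them.

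### (ii) Orientable subgroups

Let $n$ be even. Then $H$ is one of the $\sigma(r/2)$ sublattices of index $r/2$ in $\langle a,b^2\rangle\cong\mathbb Z^2$. This lattice supplies $r/2$ elements of $W_H$, all acting trivially.

The element $b$ acts on the lattice as $\epsilon$, and normalizes $H$ exactly when $k=0$ or $k=m/2$. In these cases $W_H$ has $r/2$ further elements. For $k=0$ they act on $H$ as $\epsilon$. For $k=m/2$ they interchange the basis vectors $(\pm m/2,n/2)$, so they act as $\omega$. The two cases occur for $d(r/2)$ and $d(r/4)$ subgroups respectively.

Adding the contributions of (i) and (ii) gives

$$
e_r=E_1\,d(r)+E_2\,d(r/2)+E_3\,d(r/4)+E_4\,\sigma(r/2), \tag{7-2}
$$

which is (1-7).

### (iii) The number of exponents

The coefficient matrix of (7-2) at $r=1,2,4,6$ has determinant $2$. Also the $e_r$ and the $f_r$ have the same span, since $rf_r=\sum_{\ell\mid r}\ell e_\ell$. By Lemma 6-1(1), the length on any class is therefore the dimension of the span of $E_1,\dots,E_4$.

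We have

$$
E_1+2E_2+4E_3=(\chi_{\mathbb Z^2,\epsilon}-\chi_\Lambda)+2(\chi_{\mathbb Z^2,\omega}-\chi_{\Lambda,\tau}). \tag{7-3}
$$

There are isomorphisms

$$
\mathbb Z^2\rtimes_\epsilon\mathbb Z\cong\Lambda\times\mathbb Z,\qquad \mathbb Z^2\rtimes_\omega\mathbb Z\cong\Lambda\rtimes_\tau\mathbb Z. \tag{7-4}
$$

The first is immediate. For the second, let $z$ generate the last factor of $\Lambda\rtimes_\tau\mathbb Z$. Then conjugation by $b$ interchanges the basis $z,a^{-1}z$ of the normal subgroup $\langle a,z\rangle\cong\mathbb Z^2$. By Proposition 2-1(3), the expression (7-3) vanishes for finite $G$, so the length on that class is at most three.

For the lower bounds we evaluate at $M=\mathrm{pt}$.

| $G$ | $\chi_\Lambda$ | $\chi_{\Lambda,\tau}$ | $\chi_{\mathbb Z^2}$ | $\chi_{\mathbb Z^2,\epsilon}$ | $\chi_{\mathbb Z^2,\omega}$ | $(E_1,E_2,E_3,E_4)$ |
|---|---|---|---|---|---|---|
| $1$ | 1 | 1 | 1 | 1 | 1 | $(1,\frac12,-\frac12,\frac12)$ |
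| $\mathbb Z/2$ | 4 | 2 | 4 | 4 | 2 | $(4,0,-1,2)$ |
| $\mathbb Z/3$ | 3 | 3 | 9 | 3 | 3 | $(3,\frac32,-\frac32,\frac92)$ |
| $SU(2)$ | 1 | 1 | 2 | 0 | 0 | $(1,0,-1,1)$ |

The first three rows are direct counts of homomorphisms. We verify the last row.

For a homomorphism $\rho:\Lambda\to SU(2)$, each of the cases $\rho(a)=\pm1$ gives a closed interval of conjugacy classes, parametrized by the trace of $\rho(b)$. Otherwise we may take $\rho(a)=\operatorname{diag}(e^{i\theta},e^{-i\theta})$ with $0<\theta<\pi$. Then $\rho(b)$ is antidiagonal, and all its possible values are conjugate under the diagonal torus. This gives an open interval, so $\chi_\Lambda=1+1-1=1$. The automorphism $\tau$ fixes the first and third intervals pointwise, and only the midpoint of the second. Thus $\chi_{\Lambda,\tau}=1$.

The conjugacy classes of commuting pairs form the sphere $(S^1\times S^1)/\bigl((z_1,z_2)\sim(z_1^{-1},z_2^{-1})\bigr)$. The fixed set of $\epsilon$ is the image of $\{z_1^2=1\}\cup\{z_2^2=1\}$, a circle made of four arcs. The fixed set of $\omega$ is the image of $\{z_1=z_2^{\pm1}\}$, a circle made of two arcs. This gives the entries $2,0,0$.

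The first three vectors in the table are linearly independent. The fourth lies outside their span, because (7-3) takes the value $-3$ on it. The lengths are therefore three and four, and Theorem D is proved. ∎

**Corollary 7-1.** *There are no invariants $\psi_K(M;G)\in\mathbb C[t]$, depending on $K$ only through its isomorphism type, such that*

$$
\zeta_\Lambda(M;G)=\exp\Bigl[\sum_{r\ge1}\frac{q^r}r\sum_{[\Lambda\times\mathbb Z:K]=r}\psi_K(M;G)\Bigr]
$$

*for all pairs with $G$ compact.*

**Proof.** A subgroup $K$ of finite index in $\Lambda\times\mathbb Z$ is isomorphic to $H\rtimes_{c_u}\mathbb Z$, where $H=K\cap\Lambda$ and $u\in N_\Lambda(H)$. By (i), (ii) and (7-4), these groups have at most three isomorphism types. The displayed formula would give length at most three, contrary to Theorem D. ∎
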